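\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Topologically trivial minimizing cones]{Topologically trivial
area-minimizing hypercones in all large dimensions}
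\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every sufficiently large \(k\), odd or even, we construct nonflat
area-minimizing hypercones in \(\R^{k+1}\) whose links are smoothly
isotopic to an equator. The number of their congruence classes grows
faster than every power of \(k\). Cui's earlier answer to the question of
Ilmanen and White consists of finitely many cones, all with \(k\) even and
at most \(400\), and rests on numerical curvature estimates. The present
construction uses no computer calculation.
\end{abstract}
\maketitle

\section{Introduction}

Consider a smooth closed embedded minimal hypersurface \(\Sigma^{k-1}\) of
the unit sphere \(\Sph^k(1)\). Its cone \(C(\Sigma)\subset\R^{k+1}\) is
\emph{regular}, meaning that only the vertex can be singular. The cone is
\emph{area minimizing} if no integral current with boundary \(\Sigma\) has
smaller mass than \(C(\Sigma)\cap B_1(0)\). As in \cite{IW}, it is
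\emph{topologically trivial} if both components of
\(\R^{k+1}\setminus C(\Sigma)\) are contractible.

Minimizing hypercones are the local models for singularities in the
codimension-one Plateau problem. Ilmanen and White \cite{IW} proved that a
topologically nontrivial regular minimizing hypercone has density greater
than \(\sqrt2\). They noted that all singular examples then known were
nontrivial, and left open whether the cones over Hsiang's minimal
hyperspheres minimize area. This leads one to ask in which dimensions an
isolated singularity can be invisible to topology.

Non-equatorial embedded minimal hyperspheres were constructed by Hsiang
\cite{HsiangI,HsiangII}, Ferus and Karcher \cite{FK}, and Hsiang and
Sterling \cite{HS}. Tomter \cite{Tomter} covered every even \(k\ge4\).
For odd \(k\ge9\), existence was established only recently, by the
computer-assisted proof reported by Qin, Wang and Zhou
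\cite[Theorem~A]{QWZ}. That theorem makes no assertion about area
minimization.

Let \(A\) be the second fundamental form of \(\Sigma\), and write
\[
 S=\max_\Sigma|A|^2 .
\]
From Lawlor's criterion \cite{Lawlor} and Howard's rolling theorem
\cite{Howard}, Cui \cite[Proposition~1]{Cui} deduced that, for every
\(\Sigma\) as above,
\begin{equation}\label{eq:criterion}
 k\ge12\ \text{ and }\ S\le k^2/8
 \quad\Longrightarrow\quad C(\Sigma)\text{ is area minimizing}.
\end{equation}
With a slightly better constant and the numerical values of \(S\)
reported in \cite{HS}, he obtained the first nonflat topologically trivial
regular minimizing hypercones \cite[Theorem~B]{Cui}. There are \(68\) of
them, all with \(k\) even and \(32\le k\le400\). Zhang \cite{Zhang} then
used \eqref{eq:criterion} to produce infinite families of minimizing
hypercones, whose links are topologically nontrivial products.

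We construct hyperspheres in all large dimensions for which \(S\) grows at
most linearly in \(k\).

\begin{maintheorem}[Minimal hyperspheres with a linear curvature bound]
\label{main:spheres}
For every sufficiently large integer \(m\equiv1\pmod4\) there are constants
\(k_m\) and \(C_m\) with the following property. Let \(k\ge k_m\), and let
\begin{equation}\label{eq:partition}
 k=d_0+\dots+d_m,\qquad d_i\in\mathbb N,\qquad d_i\ge\frac{k}{2m+2}.
\end{equation}
Then the unit sphere of \(\R\oplus\R^{d_0}\oplus\dots\oplus\R^{d_m}\)
contains a smooth closed embedded minimal hypersurface \(\Sigma\) such that
\begin{enumerate}
\item \(\Sigma\) is smoothly ambient isotopic to an equator;
\item \(S\le C_mk\);
\item the identity component of the stabilizer of \(\Sigma\) in \(O(k+1)\)
is \(\SO(d_0)\times\dots\times\SO(d_m)\).
\end{enumerate}
\end{maintheorem}

Together with \eqref{eq:criterion}, this has the following consequence.

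\begin{maintheorem}[Topologically trivial cones]\label{main:cones}
There is \(k_0\) such that, for every \(k\ge k_0\), the space \(\R^{k+1}\)
contains a nonflat, topologically trivial, regular area-minimizing
hypercone with link diffeomorphic to \(\Sph^{k-1}\). The number
\(\mathcal N(k)\le\infty\) of congruence classes of such cones satisfies
\[
 \lim_{k\to\infty}k^{-j}\mathcal N(k)=\infty\qquad\text{for every }j.
\]
\end{maintheorem}

The proof passes through two limits. As \(k\to\infty\), the invariant
minimal surface problem converges to the one in \(\R\times\R^m\) with weight
\(e^{-x^2/2-|y|^2}\). As \(m\to\infty\), its rotational solutions are
governed by curves in the plane with weight \(e^{-x^2/2-2z^2}\).
Limits of both kinds appear in the work of Zhang
\cite{ZhangProducts}, \cite[Section~3]{Zhang}, who transfers closed
nondegenerate Gaussian hypersurfaces to spheres. A closed profile lifts to
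a product, so a hypersphere requires a noncompact one, and its end must be
continued across the singular orbits. We do this with an exterior Dirichlet
problem whose estimates do not depend on \(k\). A second difficulty is that
our profile may have Jacobi fields of angular degree two. We do not decide
whether it does. We show that any such fields are obstructed at second
order, and that the relevant degree is nonzero in either case.

\begin{remark}[The remaining dimensions]
The threshold \(k_0\) comes from compactness arguments and is not explicit.
In particular, Theorem~\ref{main:cones} does not recover the individual
examples of \cite{Cui}. There are no singular minimizing hypercones for
\(k\le6\) \cite{Simons}, and we do not determine the least dimension in
which a topologically trivial one exists.
\end{remark}

Section~\ref{sec:planar} constructs the planar curve, and
Section~\ref{sec:rotational} treats the rotational profiles.
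Section~\ref{sec:matching} transfers them to spheres.
Section~\ref{sec:applications} proves Theorems~\ref{main:spheres}
and~\ref{main:cones}.

\section{The planar profile and its Jacobi fields}\label{sec:planar}

A graph \(z=z(x)\) is stationary for length with weight
\(e^{-x^2/2-V(z)}\) exactly when
\begin{equation}\label{eq:profile}
 (\arctan z')'=xz'-V'(z).
\end{equation}
Along a solution we write
\[
 q=z'=\tan\alpha,\quad p=\alpha',\quad \sigma=\sin\alpha,\quad
 a=\cos^2\alpha,\quad \omega=e^{-x^2/2-V(z)}\cos\alpha .
\]
Then \(q'=p/a\) and \(\omega'=-x\omega/a\). The linearization of
\eqref{eq:profile} is \(\D+V''(z)\), where
\begin{equation}\label{eq:D}
 \D v=(av')'-xv'=\omega^{-1}(a\omega v')',
 \qquad\text{and}\qquad \D z=-V'(z)-2\sigma^2p .
\end{equation}
In this section \(V=2z^2\). Differentiating \(p=xq-4z\) gives
\begin{gather}
 p'=xp/a-3q,\label{eq:pprime}\\
 \D q=-3q,\qquad \D p=(6\sigma^2-2)p,\qquad(\D+4)(xq-z)=2p.
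 \label{eq:identities}
\end{gather}

\subsection{The shooting argument}

\begin{proposition}[The planar profile]\label{prop:planar}
For \(V=2z^2\), equation \eqref{eq:profile} has an odd solution on \(\R\)
with \(\alpha(0)=-\alpha_0\), \(0<\alpha_0<\pi/8\), and with the following
properties. Put \(q_0=\tan\alpha_0\).
\begin{enumerate}
\item On \((0,\infty)\) we have \(p>0\) and \(xp-\alpha\le4/5\).
As \(x\to\infty\), \(z/x^4\) has a finite positive limit and
\(\alpha\to\pi/2\).
\item If \(x_*>0\) is defined by \(\alpha(x_*)=\alpha_0\), then \(p\) is
concave on \([0,x_*]\). In particular, \(p\le3q_0x\) there.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: two open alternatives.}
For \(0<\alpha_0\le\pi/8\), solve the arclength system
\[
 \dot x=\cos\alpha,\qquad\dot z=\sin\alpha,\qquad
 \dot\alpha=x\sin\alpha-4z\cos\alpha
\]
from \((0,0,-\alpha_0)\). Then \(p(0)=0\) and \(p'(0)=3q_0\). Follow the
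curve as long as \(\dot\alpha>0\) and \(\alpha<\pi/2\). Call this arc
\emph{vertical} if it ends with \(\alpha=\pi/2\), and \emph{inflected} if
it ends with \(\dot\alpha=0\). In the first case \(\dot\alpha=x>0\) at the
endpoint. In the second, \(\alpha>0\) at the endpoint by
\eqref{eq:pprime}, so \(\ddot\alpha=-3\sin\alpha\cos\alpha<0\) there.
The two conditions on \(\alpha_0\) are therefore disjoint and open.

As \(\alpha_0\to0\), \(z/q_0\) converges locally smoothly to the solution
\(-x+x^3/2-\sum_{j\ge2}c_jx^{2j+1}\) of \(v''-xv'+4v=0\). All \(c_j\) are
positive, so its second derivative changes sign on \((0,\infty)\).
Hence the arc is inflected for small \(\alpha_0\).

\emph{Step 2: on a nonvertical arc, \(I:=xp-\alpha\le4/5\).}
We have \(I'=xp'\), and \eqref{eq:pprime} gives
\[
 ap'=I-\bigl(\tfrac32\sin2\alpha-\alpha\bigr)
 \ge I-\bigl(\sqrt2-\tfrac12\arccos\tfrac13\bigr)>I-0.799 .
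\]
If \(I>4/5\) somewhere, then \(p\) and \(I\) increase from that point on,
so \(\alpha\to\pi/2\). Since \(p\,dp/dq=ap'>0.001\), we get \(p\to\infty\).
Thus \(dp/dq=x-3\sin2\alpha/(2p)\ge x/2\) eventually. The curvature
\(\dot\alpha=p\cos\alpha\) is then bounded away from zero, and the arc is
vertical.

\emph{Step 3: on a nonvertical arc, \(p\) is concave while
\(\alpha\le\alpha_0\).}
In this range \(2xpq\le2(\frac45+\frac\pi8)\tan\frac\pi8<1\).
For \(J=xp'-p\), differentiation of \eqref{eq:pprime} gives
\[
 J'=xp''=\frac xa\bigl(J-p(1-2xpq)\bigr),\qquad J(0)=0 .
\]
Hence \(J\le0\) and \(p''\le0\). With \(s=x^2/2\), it follows that
\(\alpha\le-\alpha_0+3q_0s\).

\emph{Step 4: the arc with \(\alpha_0=\pi/8\) is vertical.}
Suppose it is not. By \eqref{eq:pprime},
\[
 p'-(I-2\alpha)=xpq^2-3(q-\alpha).
\]
This is nonnegative for \(\alpha\le0\). It is also nonnegative if
\(\alpha>0\) and \(I\ge0\), because convexity of the tangent gives
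\(q-\alpha=\int_0^\alpha\tan^2t\dd t\le\alpha q^2/3\). As long as
\(p>0\), \(I>0\) and \(\alpha<\alpha_0\), Step~3 thus yields
\(dI/ds=p'\ge I+2\alpha_0-6q_0s\). Consequently
\[
 I\ge I_0(s):=6q_0(1+s)-(6q_0-3\alpha_0)e^s-2\alpha_0,
 \qquad p'\ge dI_0/ds .
\]
Here \(q_0=\sqrt2-1\). For \(0\le s\le3/5\) we have \(dI_0/ds>0\) and
\(3q_0s<2\alpha_0\), so the three conditions persist up to \(s=3/5\). But
\[
 I_0(3/5)>3.976-2.383-0.786>4/5,
\]
contrary to Step~2.

\emph{Step 5: conclusion.}
Some \(\alpha_0\in(0,\pi/8)\) gives an arc of neither type, and this arc has
infinite length. The angle \(\alpha\) becomes positive by
\eqref{eq:pprime}, so \(z\to\infty\). Since \((z/x^4)'=p/x^5\) and \(xp\)
is positive and bounded, the solution exists for all \(x>0\), and
\(z/x^4\) has a finite positive limit. Finally \(q=(4z+p)/x\to\infty\).
Extend \(z\) as an odd function.
\end{proof}

\subsection{Two consequences for the linearized equation}
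We fix the solution just constructed.

\begin{lemma}[Absence of resonance]\label{lem:spectrum}
Let \(\mu\in\{2,4\}\) or \(\mu\le0\). If \(\phi\not\equiv0\) has polynomial
growth and solves \((\D+\mu)\phi=0\) on \(\R\), then \(\mu=0\) and \(\phi\)
is constant.
\end{lemma}

\begin{proof}
Since \((a\omega\phi')'=-\mu\omega\phi\), the function \(a\omega\phi'\) has
limits at \(\pm\infty\). They vanish by the growth assumption, so
\(a\omega\phi'\) decays faster than every power. This settles \(\mu=0\).
It also permits Sturm comparison on unbounded intervals. If \(v\) and
\(v'\) have polynomial growth, integration of
\((a\omega(\phi v'-v\phi'))'=\omega\phi(\D+\mu)v\) shows the following.
\begin{enumerate}
\item[(a)] If \(v(\D+\mu)v<0\) off a finite set, every nodal interval of
\(\phi\) contains a zero of \(v\).
\item[(b)] If \(v(\D+\mu)v>0\) off a finite set, every nodal interval of
\(v\) contains a zero of \(\phi\).
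\end{enumerate}
The case \(\mu<0\) is excluded by (a) with \(v=1\). The function \(p\) has
one zero, and \(q\) has two. If \(\mu=2\), then by \eqref{eq:identities},
(b) with \(v=p\) gives \(\phi\) at least two zeros, while (a) with \(v=q\)
allows at most one.

Let \(\mu=4\). By (b) with \(v=q\), \(\phi\) has at least three zeros.
To apply (a), we first show that
\begin{equation}\label{eq:xstar}
 z(x_*)+x_*q_0^3<0 .
\end{equation}
The identity \((2z^2-\log\cos\alpha)'=xq^2\) shows that \(z\) does not vanish
on \((0,x_*]\), so it is negative there. Since \(p\le3q_0x\), it also gives
\[
 2z(x_*)^2=\int_0^{x_*}xq^2\dd x
 \ge\frac1{3q_0}\int_{-\alpha_0}^{\alpha_0}\alpha^2\dd\alpha
 =\frac{2\alpha_0^3}{9q_0}.
\]
As \(\alpha_0>0.94q_0\), we obtain \(z(x_*)<-0.3q_0\), and hence
\(p(x_*)>(x_*+1.2)q_0\). By concavity,
\(2q_0>2\alpha_0\ge x_*p(x_*)/2\). Therefore \(x_*<3/2\) and
\(x_*q_0^2<0.26\), which proves \eqref{eq:xstar}.

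Thus \(z+xq^3\) vanishes at some \(c>x_*\). Put \(\eps=\sigma(c)^2\) and
\(v=(1-\eps)z+\eps xq\). Then \(v(c)=0\). On \((0,\infty)\), \(v\) is
negative where \(q\le0\) and increasing where \(q>0\). Its zeros on \(\R\)
are therefore \(0,\pm c\). By \eqref{eq:D} and \eqref{eq:identities},
\[
 (\D+4)v=2p(\eps-\sigma^2).
\]
Since \(c>x_*\), this has the sign opposite to that of \(v\). By (a),
\(\phi\) has at most two zeros, a contradiction.
\end{proof}

The next estimate will give the sign of the second-order obstruction.

\begin{lemma}[A pointwise bound]\label{lem:beta}
The function
\(\beta=q-\dfrac{2}{a\omega}\displaystyle\int_x^\infty\sigma^2p\,\omega\)
satisfies \(a\beta^2<1\) on \(\R\).
\end{lemma}

\begin{proof}
The integrand is odd, so \(\beta\) is even and we may take \(x\ge0\).
Put \(f=x^2/2+2z^2\). Then \(f'=x/a-pq\), and we claim that \(f'\ge0\).
On \([0,x_*]\) this follows from \(pq\le3q_0^2x\le x\). For \(x\ge x_*\) it
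follows from
\[
 axpq\le\tfrac12\bigl(\tfrac45+\tfrac\pi2\bigr)<1.2
 <\frac{4\alpha_0}{3q_0}\le x_*^2 .
\]
Now
\[
 \beta\cos\alpha=\sigma-\frac2a\int_x^\infty
 e^{f(x)-f(t)}\sigma(t)^2\sigma'(t)\dd t<1 .
\]
If \(\sigma(x)\ge-1/4\), bounding the exponential by one gives
\[
 1+\beta\cos\alpha\ge1+\sigma-\frac{2(1-\sigma^3)}{3(1-\sigma^2)}
 =\frac{1+4\sigma+\sigma^2}{3(1+\sigma)}>0 .
\]
If \(\sigma(x)<-1/4\), then \(p\le3q_0x\) on \([0,x_*]\) gives
\[
 f(x_*)-f(x)\ge\frac{q_0+|q(x)|}{3q_0}+\log\cos\alpha_0>0.45 .
\]
Split the integral at \(x_*\). Using \(\sin\alpha_0<0.383\),
\(a(x)>0.853\) and \(e^{-0.45}<0.64\), we find
\[
 -\beta\cos\alpha<0.383+\frac{2\,(2\cdot0.383^3+0.64)}{3\cdot0.853}<1 .
 \qedhere
\]
\end{proof}

\section{Rotational profiles and the quadratic obstruction}
\label{sec:rotational}

Call a hypersurface of \(\R\times\R^m\) \emph{stationary} if it is critical
for area with weight \(e^{-x^2/2-|y|^2}\). Put
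\[
 b=m-1,\qquad u_0=\sqrt{b/2},\qquad u=u_0+z .
\]
The hypersurface \(|y|=u(x)\) is stationary exactly when \eqref{eq:profile}
holds with
\begin{equation}\label{eq:V}
 V=u^2-u_0^2-b\log\frac u{u_0}
  =z^2+b\Bigl(\frac u{u_0}-1-\log\frac u{u_0}\Bigr).
\end{equation}
As \(b\to\infty\), \(V\to2z^2\) locally smoothly. We include this limit as
the case \(b=u_0=\infty\), with \(u_0/u=1\). In all cases
\begin{equation}\label{eq:Vbounds}
 V'=2z(1+u_0/u),\qquad |V'|\ge2|z|,\qquad 2\le V''\le\frac{V'^2}{2z^2}.
\end{equation}

\subsection{The two ends}
For a graph \(x=X(z)\), the equation reads
\begin{equation}\label{eq:end}
 X''=(1+X'^2)(V'X'-X).
\end{equation}

\begin{lemma}[Ends]\label{lem:ends}
Let \(2\le Z<u_0\) and \(0<|h|\le Z\). On each of the intervals
\([Z,\infty)\) and \((-u_0,-Z]\), equation \eqref{eq:end} has exactly one
solution with \(X(\pm Z)=h\) and
\[
 \tfrac12\le\lambda:=V'X'/X\le1 .
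\]
We call it an \emph{end}. Along it \(|X|\) increases with \(|z|\), and
\(|X|\le\sqrt{Z|z|}\), \(1-\lambda\le1/(2z^2)\).

Moreover, let \(W\) solve
\begin{equation}\label{eq:endlinear}
 \frac{W''}{1+X'^2}-(V'+B)W'+(1-c)W=0,\qquad |B|\le Z/2,\quad c\ge0 .
\end{equation}
If the interval is unbounded, assume that \(W\) has polynomial growth.
Otherwise assume that \(W\) is \(C^1\) up to \(-u_0\), with \(WW'=0\) there.
Then
\begin{equation}\label{eq:endestimate}
 |W(z)|\le|W(\pm Z)|\,|z|/Z .
\end{equation}
The linearization of \eqref{eq:end} at an end has the form
\eqref{eq:endlinear}, and \eqref{eq:endestimate} holds for the difference
of two ends.
\end{lemma}

\begin{proof}
On either interval \(V\) increases to infinity with \(|z|\), and
\[
 \frac{d\lambda}{dV}=(1+X'^2)(\lambda-1)+\frac{\lambda(V''-\lambda)}{V'^2}.
\]
By \eqref{eq:Vbounds}, this is positive at \(\lambda=1\) and negative at
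\(\lambda=1/2\). While \(\lambda\in[1/2,1]\), \(|X|\) increases outwards and
\(|X'/X|\le1/(2|z|)\). Thus \(|X|\le\sqrt{Z|z|}\) and
\(|X'|\le\frac12\sqrt{Z/|z|}\). The initial values of \(\lambda\) that lead
to either exit form disjoint nonempty open subsets of \([1/2,1]\), so an
end exists. Along it \(d\lambda/dV\le\lambda-1+1/(2z^2)\). If the right side
were ever negative, \(\lambda\) would leave \([1/2,1]\). This proves the
bound on \(1-\lambda\).

Both \(|z|\) and \(e^{|z|}\) are strict supersolutions of
\eqref{eq:endlinear}. On an unbounded interval, compare \(\pm W\) with
\(|W(\pm Z)||z|/Z+\eps e^{|z|}\) and let \(\eps\to0\). On a bounded one, the
condition \(WW'=0\) prevents \(|W|/|z|\) from having a positive maximum at
\(-u_0\). This proves \eqref{eq:endestimate}.

The difference of two ends \(X_1,X_2\) solves \eqref{eq:endlinear} with
\(X=X_1\), \(c=0\) and
\[
 B=\frac{X_2''(X_1'+X_2')}{(1+X_1'^2)(1+X_2'^2)},\qquad
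 |B|\le\tfrac12|X_2|\bigl(|X_1'|+|X_2'|\bigr)\le Z/2 .
\]
Taking \(X_1=X_2\) gives the linearization. Since \(X_i'=O(u)\) at a finite
endpoint \(-u_0\), estimate \eqref{eq:endestimate} applies to
\(X_1-X_2\) and gives uniqueness.
\end{proof}

By Proposition~\ref{prop:planar}, we can fix \(Z\) so large that the parts
of the planar profile with \(|z|\ge Z\) are ends, with boundary values
\(\pm h_*\) and \(2\le h_*\le Z/2\). We call the remaining compact arc the
\emph{middle part}.

\begin{proposition}[The rotational profile]\label{prop:rotational}
For large \(m\) there is a smooth properly embedded stationary hypersurface
\[
 \Gamma=\{(x,y):x\ge x_0,\ |y|=u(x)\},\qquad u(x_0)=0,\quad
 u>0\text{ on }(x_0,\infty).
\]
Its profile consists of two ends and a middle part, and converges locally
smoothly to the planar profile as \(m\to\infty\). For \(|y|\ge u_0+Z\),
\(\Gamma\) is a graph \(x=X_0(y)\), where \(X_0=O(|y|^{1/2})\) and
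\(|DX_0|+|D^2X_0|\to0\) at infinity.
\end{proposition}

\begin{proof}
For \(h\) near \(-h_*\), take the lower end with \(X(-Z)=h\), and continue it
by \eqref{eq:profile} until \(z=Z\). Let \(F_b(h)\) be its slope \(dx/dz\)
there, minus the slope of the upper end through the same point. By
Lemma~\ref{lem:ends}, \(F_b\) is continuous. Compactness and uniqueness of
ends give \(F_b\to F_\infty\).

We have \(F_\infty(-h_*)=0\). By \eqref{eq:endestimate}, difference quotients
of ends converge to the unique polynomially growing solution of the
linearized equation with boundary value one. Thus \(F_\infty\) is
differentiable. A horizontal variation \(W\) corresponds to the vertical
variation \(-qW\). If \(F_\infty'(-h_*)\) vanished, we would therefore get a
nonzero solution of \((\D+4)\phi=0\) of polynomial growth, contrary to
Lemma~\ref{lem:spectrum}. So \(F_\infty\) changes sign at \(-h_*\), and
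\(F_b\) has zeros \(h_b\to-h_*\).

Near the axis, \(X'=O(u)\) and \(X''=O(1)\). There \(\Gamma\) is a stationary
\(C^{1,1}\) graph over a ball in \(\R^m\), hence smooth. The last assertion
follows from \eqref{eq:end} and the bounds in Lemma~\ref{lem:ends}.
\end{proof}

\subsection{Jacobi fields and second-order deformations}
Choose an \(O(m)\)-invariant vector field \(\mathbf n\) transverse to
\(\Gamma\) and equal to \(\partial_x\) for \(|y|\ge u_0+Z\). A function on
\(\Gamma\) is \emph{moderate} if it is smooth and, with its first two
derivatives, grows at most polynomially in \(|y|\). Consider the
hypersurfaces obtained by displacing \(\Gamma\) by
\((t\varphi_1+t^2\varphi_2)\mathbf n\). The function \(\varphi_1\) is a
\emph{Jacobi field} if their weighted mean curvature is \(O(t^2)\) at each
point. It \emph{extends to second order} if this is \(O(t^3)\) for some
moderate \(\varphi_2\). Let \(\mathcal H_l\) be the space of spherical
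harmonics of degree \(l\) on \(\Sph^b\).

\begin{proposition}[The quadratic obstruction]\label{prop:obstruction}
For each large \(m\), one of the following holds.
\begin{enumerate}
\item \(\Gamma\) has no nonzero moderate Jacobi field.
\item The moderate Jacobi fields are the products of one fixed nonzero
\(O(m)\)-invariant function with the harmonics \(Y\in\mathcal H_2\).
Those with \(\int Y^3\ne0\) do not extend to second order.
\end{enumerate}
\end{proposition}

\begin{proof}
Away from the axis, write a nearby hypersurface as \(|y|=w(x,\vartheta)\),
\(\vartheta\in\Sph^b\). In this proof \(\nabla\) and \(\Delta\) act on
\(\vartheta\), and \(G=|\nabla w|^2/w^2\). The Euler--Lagrange equation of
\(\int e^{-x^2/2-w^2}w^b\sqrt{1+w_x^2+G}\) is
\begin{multline}\label{eq:radial}
 \frac{(1+G)w_{xx}-\frac12w_xG_x
 -w^{-2}\langle\nabla w,\,w_x\nabla w_x+\frac12\nabla G\rangle}{1+w_x^2+G}\\
 +\frac{\Delta w}{w^2}-\frac Gw-xw_x+2w-\frac bw=0 .
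\end{multline}

\emph{Step 1: only degree two can occur.}
A Jacobi field of degree \(l\) is a radial variation \(\psi(x)Y\), with
\(Y\in\mathcal H_l\) and
\begin{equation}\label{eq:jacobi}
 \D\psi+\Bigl(2+\frac{b-l(l+b-1)}{u^2}\Bigr)\psi=0 .
\end{equation}
On the ends, \(W=-\psi/q\) solves \eqref{eq:endlinear} with
\(c=l(l+b-1)/u^2\). Smoothness at the axis gives \(WW'=0\) there. Thus
\eqref{eq:endestimate} holds for moderate fields. In particular, \(\psi\) is
unique up to a factor for each \(l\). If we normalize \(\max|\psi|=1\) on the
middle part, then
\begin{equation}\label{eq:psibound}
 |\psi|\le C|z|q\quad\text{on the ends},
\end{equation}
with \(C\) independent of \(b\) and \(l\).

Extend \(|z|q\) from the ends to a positive function \(v\) with uniform
\(C^2\) bounds and a uniform positive lower bound on the middle part. For
\(l\) larger than a constant independent of \(b\), it is a strict
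supersolution of \eqref{eq:jacobi}. By \eqref{eq:endestimate}, \(|\psi|/v\)
attains a positive maximum, which is then impossible. So \(l\) is bounded.
If a fixed \(l\) occurs for a sequence \(b\to\infty\), a subsequence of the
\(\psi\) converges to a nonzero solution of \((\D+4-2l)\phi=0\) on the planar
profile. It has polynomial growth by \eqref{eq:psibound}.
Lemma~\ref{lem:spectrum} gives \(l=2\). It also shows that, after a choice
of signs, \(\psi\to1\) locally smoothly along the sequence.

\emph{Step 2: the obstruction integral.}
Let \(l=2\), and insert \(w=u+t\psi Y+t^2w_2\) in \eqref{eq:radial}. The
coefficient of \(t^2\) is the linearized operator applied to \(w_2\), plus
\begin{equation}\label{eq:quadratic}
 \Bigl[(3b+4)\frac{\psi^2}{u^3}-(qa^2\psi'^2)'\Bigr]Y^2
 +\Bigl[\frac{\psi^2}{u^2}\Bigl(\sigma^2p-\frac au\Bigr)
 -\frac{2qa\psi\psi'}{u^2}\Bigr]|\nabla Y|^2 .
\end{equation}
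Suppose the field extends to second order. On the ends,
\(1/|X'|\le2|V'|\). Hence \(\psi\), \(w_2\) and their \(x\)-derivatives grow
polynomially at infinity and are \(O(u^{-N})\) at the axis, with \(N\)
independent of \(b\). Since \(\omega=O(u^b)\) at the axis, no boundary terms
arise below when \(b\) is large. Multiply the equation of order \(t^2\) by
\(\psi Y\omega\) and integrate. The term containing \(w_2\) drops out.
Also \(\int Y|\nabla Y|^2=(b+1)\int Y^3\).

Put \(\gamma=u\psi'\). By \eqref{eq:D} and \eqref{eq:jacobi},
\begin{equation}\label{eq:wronskian}
 \bigl(a\omega(\gamma-q\psi)\bigr)'=2(\sigma^2p+1/u)\psi\omega .
\end{equation}
Multiplication by \(\psi^2/(2u^2)\) and integration give
\[
 \int\Bigl(\sigma^2p+\frac1u\Bigr)\frac{\psi^3}{u^2}\,\omega
 =-\int\frac{a\psi(\gamma-q\psi)^2}{u^3}\,\omega .
\]
As \(a(1+q^2)=1\), the second bracket in \eqref{eq:quadratic} has integral
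\(-\int(2\psi^3+a\psi\gamma^2)u^{-3}\omega\) against \(\psi\omega\).
Integrating by parts in the first bracket, we conclude that
\(\mathfrak c_b\int Y^3=0\), where
\begin{equation}\label{eq:cubic}
 \mathfrak c_b=\int_{x_0}^\infty
 \bigl[(b+2)\psi^3-(b+1+xuq)a\psi\gamma^2+qa^2\gamma^3\bigr]
 \frac{\omega}{u^3}\dd x .
\end{equation}

\emph{Step 3: the integral is positive for large \(b\).}
Consider a sequence \(b\to\infty\) for which \(\psi\) exists. Call a sequence
of functions on the ends \emph{tame} if, for each \(\eps>0\), it is bounded
by \(C_\eps e^{\eps V}\) for all large \(b\). Sums and products of tame
sequences are tame. By \eqref{eq:V}, \(z^2\le V\) and
\(u_0/u\le e^{1+V/b}\). Hence \(z\), \(u/u_0\), \(u_0/u\) and \(V'\) are tame.
On the ends \(1\le|x|\le|z|\), \(2\le q\le2|V'|\) and \(|p|\le|V'|\).
So \(x\), \(q\), \(p\), \(1/a\) and, by \eqref{eq:psibound}, \(\psi\) are tame.
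Moreover \(|dx|\le|dV|\), and \(|x|\) increases outwards. Integrating
\eqref{eq:wronskian} inwards from infinity or from the axis therefore shows
that \(\gamma\) is tame.

Since \(\omega\le e^{-V}\), the tails of the integrals in question are
uniformly small. Thus \eqref{eq:wronskian} gives \(\gamma\to\beta\) locally
uniformly, with \(\beta\) as in Lemma~\ref{lem:beta}. Also \(xuq/b\to0\)
locally uniformly. Passing to the limit in \eqref{eq:cubic}, we obtain
\[
 \frac{u_0^3}{b}\,\mathfrak c_b\longrightarrow
 \int_\R(1-a\beta^2)\,\omega\dd x>0 .\qedhere
\]
\end{proof}

\section{The exterior problem and the matching argument}
\label{sec:matching}

Fix a large \(m\equiv1\pmod4\) and the hypersurface \(\Gamma\). For each large
\(k\), fix one decomposition \eqref{eq:partition}. This choice is arbitrary,
so whatever we prove for all large \(k\) holds with a threshold independent
of it. Constants \(C\) depend only on \(m\). ``Invariant'' now refers to
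\(O(d_0)\times\dots\times O(d_m)\).

\subsection{Coordinates and the Gaussian limit}
Put \(n=k-1\), and let \(M\) be the sphere of radius \(\sqrt n\) in
\(\bigoplus_i\R^{d_i}\). With \(\xi=x/\sqrt n\), the map
\[
 \R\times M\longrightarrow\Sph^k(1),\qquad
 (x,v)\longmapsto\bigl(\tanh\xi,\ v\sech\xi/\sqrt n\bigr)
\]
parametrizes the complement of the poles \(\pm e=(\pm1,0)\). The round metric
becomes \(n^{-1}\sech^2\xi\,(dx^2+g_M)\). Minimality thus means stationarity
for the weight \(\sech^n\xi\) in the product metric. The principal
curvatures \(\kappa_j\) and \(\hat\kappa_j\) in the round and product metrics
satisfy
\begin{equation}\label{eq:conformal}
 |\kappa_j-\sqrt n\cosh\xi\;\hat\kappa_j|\le|\sinh\xi| .
\end{equation}

On \(M\), set
\[
 s_i=\frac{|v_i|^2}n,\qquad\theta_i=\frac{d_i}k,\qquad
 y_i=\frac{\sqrt n\,(s_i-\theta_i)}{2\sqrt{\theta_i}},\qquad\rho=|y| .
\]
The vector \(y\) lies in the hyperplane \(\sum\sqrt{\theta_i}\,y_i=0\), which
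we identify isometrically with \(\R^m\). Its level sets are the orbits.
Direct differentiation gives
\begin{equation}\label{eq:y}
 \langle\nabla y_i,\nabla y_j\rangle
 =\frac{s_i\delta_{ij}-s_is_j}{\sqrt{\theta_i\theta_j}},\qquad
 \Delta y_i=-\frac{2k}n\,y_i,\qquad
 \|\nabla^2y_i\|_\op\le\frac C{\sqrt n}.
\end{equation}
Over a bounded set of \(y\), all orbits are principal when \(n\) is large.
The quotient metric converges smoothly to the Euclidean one, and the
normalized orbit volume \(\prod(s_i/\theta_i)^{(d_i-1)/2}\) converges smoothly
to \(e^{-|y|^2}\). Also \(\sech^n\xi\to e^{-x^2/2}\). On bounded subsets of
\(\R\times\R^m\), the invariant minimal surface equation therefore converges
smoothly to the equation of Section~\ref{sec:rotational}. We refer to the
latter as the case \(n=\infty\).

For \(|\zeta|<1\), put \(\LL_\zeta=\Delta-\nabla^2_{\zeta,\zeta}\) on \(M\).
For \(n=\infty\), put \(\LL_\zeta=\Delta-D^2_{\zeta,\zeta}-2y\cdot D\) on
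\(\R^m\). The equation for a graph \(x=X\) is
\begin{equation}\label{eq:graph}
 \LL_\zeta X+g_n(X)=0,\qquad\zeta=\frac{\nabla X}{\sqrt{1+|\nabla X|^2}},
\end{equation}
where \(g_n(X)=\sqrt n\tanh(X/\sqrt n)\) and \(g_\infty(X)=X\). Note that
\(0<g_n'\le1\). By \eqref{eq:y}, on the whole set \(\{\rho\ge1\}\), including
the singular orbits,
\begin{equation}\label{eq:barrier}
 |\nabla\rho|\le C,\qquad\LL_\zeta\rho\le-2\rho+C .
\end{equation}

The difference \(W\) of two solutions \(X_1,X_2\) of \eqref{eq:graph}
satisfies
\begin{equation}\label{eq:difference}
 \LL_\zeta W+\langle B,\nabla W\rangle+cW=0,\qquad
 |B|\le2\|\nabla^2X_2\|_\op,\quad c\le1 .
\end{equation}
If \(R\ge C(1+\sup\|\nabla^2X_2\|_\op)\), then \(\rho^2\) is a strict
supersolution on \(\{\rho\ge R\}\). On any subdomain of this set we
consequently have
\begin{equation}\label{eq:comparison}
 \sup|W|/\rho^2\le\sup\nolimits_{\text{boundary}}|W|/\rho^2,
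\end{equation}
provided \(W=o(\rho^2)\) if the subdomain is unbounded.

\subsection{Estimates independent of the dimension}
Let \(h_0\) be the constant value of \(X_0\) on
\(\partial B_R\subset\R^m\). Write \(\mathcal B\) for the closed ball of
radius \(\delta\le1\) about \(h_0\) in \(C^{2,1/2}(\partial B_R)\).

\begin{lemma}[The exterior Dirichlet problem]\label{lem:exterior}
There are \(C_1\), \(R\) and \(\delta\) such that the following holds for all
large \(n\le\infty\). For each \(h\in\mathcal B\), equation \eqref{eq:graph}
has a unique solution \(X=E_n(h)\) on \(\{\rho\ge R\}\) that is a function
of \(y\), has boundary value \(h\), and satisfies
\[
 |X|\le\rho,\qquad|\nabla X|+\|\nabla^2X\|_\op\le C_1 .
\]
Estimate \eqref{eq:comparison} applies with \(X_2=X\). Moreover:
\begin{enumerate}
\item For finite \(n\), the graph of \(X\) in \(\Sph^k(1)\) has \(|A|^2\le Cn\).
\item If \(n_j\to n\le\infty\) and \(h_j\to h\) in \(C^2\), with
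\(h_j\in\mathcal B\), then \(E_{n_j}(h_j)\to E_n(h)\) locally in \(C^2\), and
smoothly away from the boundary.
\item There are bounded linear and quadratic maps \(E',E''\), whose values
have polynomial growth together with two derivatives, such that
\[
 E_\infty(h_0+\eta)=X_0+E'\eta+E''(\eta)+O(\|\eta\|^3)
 \quad\text{locally in }C^{2,1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take \(R\ge u_0+Z+1\) so large that \(|X_0|\le\rho/2\) and
\(|DX_0|+|D^2X_0|\le1/2\) for \(\rho\ge R\). Assume \(n\ge R^2\). The
constants \(C\) and \(C_1\) below do not depend on \(R\), so we may also
assume that \(R\) is large compared with them.

\emph{Step 1: existence for finite \(n\).}
Let \(X\) be an invariant solution with boundary value \(\tau h\),
\(0\le\tau\le1\). By \eqref{eq:barrier}, \(|X|/\rho\) has no positive interior
maximum. Hence \(|X|\le\rho\). Let \(\tilde h(y)=h(Ry/|y|)\). By homogeneity
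and \eqref{eq:y}, \(|\LL_\zeta\tilde h|\le C\). Thus
\[
 \LL_\zeta\bigl(\rho-R\pm(X-\tau\tilde h)\bigr)\le-\rho+C<0,
\]
and \(|X-\tau\tilde h|\le\rho-R\). In particular, \(|\nabla X|\le C\) on the
boundary.

Let \(\nu\) be the unit normal of the graph in \(\Sph^k(1)\), oriented so that
\[
 \nu_e:=\langle\nu,e\rangle=\frac{\sech\xi}{\sqrt{1+|\nabla X|^2}} .
\]
Minimality gives \(\Delta\nu_e=-|A|^2\nu_e\) on the graph. So \(\nu_e\) attains
its minimum on the boundary, and
\begin{equation}\label{eq:gradient}
 \cosh\xi\,\sqrt{1+|\nabla X|^2}\le C\quad\text{everywhere}.
\end{equation}
The H\"older gradient estimate \cite[Theorem~13.7]{GT} and the
Leray--Schauder theorem \cite[Theorem~11.6]{GT}, applied to invariant
functions, now give a solution for \(\tau=1\). For the homotopy, first keep
\(\tau=0\) and multiply \(g_n\) by a factor increasing from \(0\) to \(1\).
At this stage the only solution is zero, by \eqref{eq:barrier}. Then
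increase \(\tau\).

\emph{Step 2: local convergence.}
As functions of the \(m\) variables \(y\), the solutions have uniformly
bounded gradients on bounded sets, and their equations converge smoothly.
The local H\"older gradient and Schauder estimates bound them in
\(C^{2,1/2}\) on bounded sets, up to the boundary. Subsequences with
\(n\to\infty\) therefore converge to solutions for \(n=\infty\) with
\(|X|\le\rho\). If the limiting boundary value is \(h_0\), the limit is
\(X_0\), by \eqref{eq:comparison} with \(X_2=X_0\). Hence, for small
\(\delta\) and large \(n\), every invariant solution with data in
\(\mathcal B\) has \(|DX|+|D^2X|\le1\) on \(\partial B_R\).

\emph{Step 3: the curvature bound.}
By \eqref{eq:y}, the full norm \(|\nabla^2y_i|\) is at most \(C\). Step~2 and
\eqref{eq:conformal} thus give \(|A|^2\le Cn\) along the boundary. Where
\(A\ne0\), Simons' identity \cite{Simons} implies
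\(\Delta|A|\ge(n-|A|^2)|A|\). It follows that \(|A|/\nu_e\) has no positive
interior maximum; this quotient was used for Euclidean graphs by Ecker and
Huisken \cite{EH}. With \eqref{eq:gradient}, we obtain (1).

Now \eqref{eq:conformal} and \eqref{eq:gradient} give
\(|\nabla X|+\|\nabla^2X\|_\op\le C_1\). This bound passes to the limits in
Step~2, which provide the solutions for \(n=\infty\). Uniqueness follows
from \eqref{eq:comparison}. Together with compactness it gives (2).

\emph{Step 4: the expansion.}
Let \(n=\infty\), and let \(\mathcal P\) be an operator as in
\eqref{eq:difference} with \(X_2=X_0\), or the linearization at \(X_0\). For
\(N\ge R\), the function \(\phi=(N+\rho)^N\) satisfies
\[
 \mathcal P\phi\le\Bigl(C-\frac{N\rho}{N+\rho}\Bigr)\phi\le-\phi .
\]
By exhaustion and the maximum principle, the exterior Dirichlet problem for
\(\mathcal P\) with polynomially growing right side has a unique polynomially
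growing solution, with a corresponding weighted bound. Schauder estimates
on balls of radius \(1/\rho\) extend this bound to local \(C^{2,1/2}\) norms,
at the cost of a fixed power of \(\rho\).

Applied to \(W=E_\infty(h_0+\eta)-X_0\), this gives \(W=O(\|\eta\|)\) in a
polynomially weighted \(C^{2,1/2}\) norm. Let \(E'\eta\) solve the linearized
equation with boundary value \(\eta\). Let \(E''(\eta)\) solve the equation
of second order in the Taylor expansion of \eqref{eq:graph}, with boundary
value zero. Two more applications of the estimate, with larger polynomial
weights, give \(W-E'\eta=O(\|\eta\|^2)\) and then (3).
\end{proof}

\subsection{The degree of the matching map}
We need one algebraic computation.

\begin{lemma}[A quadratic map of nonzero degree]\label{lem:degree}
Let \(m=4r+1\). On the trace-free symmetric \(m\times m\) matrices, the map
\(F(Q)=Q^2-\frac1m(\tr Q^2)\mathrm{Id}\) vanishes only at \(0\) and has
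degree \((-1)^r\binom{2r}{r}\).
\end{lemma}

\begin{proof}
If \(F(Q)=0\), all eigenvalues of \(Q\) have the same modulus. Their number is
odd and their sum is zero, so \(Q=0\).

Take a generic diagonal value with entries \(f_1<\dots<f_m\). Its preimages
commute with it. They are therefore diagonal, with entries
\(Q_i=\eps_i\sqrt{f_i+t}\), where \(\eps_i=\pm1\) and \(t>-f_1\) is a zero of
\(g_\eps(t)=\sum_i\eps_i\sqrt{f_i+t}\). The Jacobian there is a positive
multiple of
\[
 \prod_{i<j}(Q_i+Q_j)\cdot\prod_iQ_i\cdot\sum_iQ_i^{-1},
\]
whose sign is \(\sgn g_\eps'(t)\prod_{j\text{ odd}}\eps_j\). Hence
\[
 \deg F=\frac12\sum_\eps
 \Bigl(\sgn\sum_i\eps_i-\sgn g_\eps(-f_1)\Bigr)\prod_{j\text{ odd}}\eps_j .
\]
Sum first over \(\eps_1\). The second term cancels, since \(g_\eps(-f_1)\) does
not involve \(\eps_1\). The first survives only if
\(\eps_2+\dots+\eps_m=0\). What remains is the coefficient of \(t^{2r}\) in
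\((1+t)^{2r}(1-t)^{2r}\).
\end{proof}

\begin{proposition}[Transfer to the sphere]\label{prop:transfer}
For all large \(k\) there is an invariant smooth closed embedded minimal
hypersurface \(\Sigma_k\subset\Sph^k(1)\setminus\{\pm e\}\) with \(S\le Ck\).
Its part over \(\{\rho\ge R\}\) is a graph. Its image in \(\R\times\R^m\)
converges smoothly to \(\Gamma\) over every bounded set of \(y\).
\end{proposition}

\begin{proof}
\emph{Step 1: the matching map.}
We match on an overlap, as in Schwarz's alternating method. By strict domain
monotonicity of eigenvalues, choose \(R'>R\) such that the Jacobi operator of
the compact hypersurface \(\Gamma'=\Gamma\cap\{\rho\le R'\}\) has no
Dirichlet kernel. Let \(n\le\infty\) be large, and prescribe heights close to
\(X_0\) on \(\partial B_{R'}\). The implicit function theorem gives a unique
small displacement of \(\Gamma'\) along \(\mathbf n\) that solves the reduced
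equation with these boundary values. This \emph{interior solution} depends
smoothly on the data and converges as \(n\to\infty\).

For \(h\in\mathcal B\), take the interior solution with boundary value
\(E_n(h)|_{\partial B_{R'}}\), and let \(T_n(h)\) be its height over
\(\partial B_R\). This is defined when \(\delta\) is small and \(n\) is large.
By Lemma~\ref{lem:exterior}(2) and interior estimates, the maps
\(T_n:\mathcal B\to C^{2,1/2}(\partial B_R)\) are continuous and compact.
They converge uniformly to \(T_\infty\), since \(\mathcal B\) is compact in
\(C^2\). Also \(T_\infty(h_0)=h_0\).

\emph{Step 2: the fixed point \(h_0\) is isolated and has nonzero index.}
By Lemma~\ref{lem:exterior}(3),
\[
 \Phi(\eta):=h_0+\eta-T_\infty(h_0+\eta)
 =\Lambda\eta+\Phi_2(\eta)+O(\|\eta\|^3).
\]
Here \(\Lambda\) is a compact linear perturbation of the identity,
\(\Phi_2\) is quadratic, and both are \(O(m)\)-equivariant. If
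\(\Lambda\eta=0\), the linearized interior and exterior solutions agree on
\(\{R\le\rho\le R'\}\), by the maximum principle. Thus \(\ker\Lambda\) is
identified with the space of moderate Jacobi fields. In case (1) of
Proposition~\ref{prop:obstruction}, \(\Lambda\) is invertible and the index
is \(\pm1\).

In case (2), \(\ker\Lambda=\mathcal H_2\). By separation of variables,
\(\Lambda\) commutes with the \(L^2\) projection \(\Pi\) onto
\(\mathcal H_2\), and so it is invertible on \(\ker\Pi\). Identify
\(\mathcal H_2\) with the trace-free symmetric matrices. By classical
invariant theory, an \(O(m)\)-invariant polynomial in two such matrices that
is quadratic in \(Q\) and linear in \(P\) is a multiple of \(\tr(Q^2P)\).
Hence \(\Pi\Phi_2=cF\) on \(\mathcal H_2\), with \(F\) as in
Lemma~\ref{lem:degree}.

Suppose \(c=0\). For each \(\eta\in\mathcal H_2\) there is then an \(\eta_2\)
with \(\Phi(t\eta+t^2\eta_2)=O(t^3)\). By \eqref{eq:comparison}, the
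corresponding interior and exterior solutions differ by \(O(t^3)\) on the
overlap. Their Taylor coefficients of orders one and two thus define
moderate functions on \(\Gamma\), and every moderate Jacobi field extends to
second order. But \(\int Y^3\) is a nonzero multiple of \(\tr Q^3\) for
\(Y=\langle Q\vartheta,\vartheta\rangle\). This contradicts
Proposition~\ref{prop:obstruction}, so \(c\ne0\).

We now use the standard reduction of an index to the leading homogeneous
term; compare \cite{KZ}. Join \(\Phi\) linearly to
\(\eta\mapsto\Lambda\eta+cF(\Pi\eta)\). At a small zero of any map in this
homotopy, the component in \(\ker\Pi\) gives
\(\eta-\Pi\eta=O(\|\eta\|^2)\). The other component then gives
\(F(\Pi\eta)=O(\|\eta\|^3)\). Since \(F\) vanishes only at the origin,
\(\eta=0\). So \(h_0\) is isolated, and its index is \(\pm\deg F\ne0\).

\emph{Step 3: the hypersurface.}
Shrink \(\delta\) so that \(h_0\) is the only fixed point of \(T_\infty\) in
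\(\mathcal B\). By stability of the Leray--Schauder degree, \(T_n\) has a fixed
point \(h_n\) for every large \(n\), and \(h_n\to h_0\). The associated
interior and exterior solutions agree on both boundary components of
\(\{R\le\rho\le R'\}\). By \eqref{eq:comparison} they agree throughout it.
Their union defines a smooth closed embedded minimal hypersurface
\(\Sigma_k\) with the asserted convergence.

On the exterior part, \(|A|^2\le Cn\) by Lemma~\ref{lem:exterior}(1). The
interior part is a level set of a function of \((x,y)\) with uniform \(C^2\)
bounds and with gradient bounded away from zero. Equations \eqref{eq:y} and
\eqref{eq:conformal} give \(|A|^2\le Cn\) there as well.
\end{proof}

\section{Applications to topologically trivial cones}
\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{main:spheres}]
Take \(\Sigma=\Sigma_k\) from Proposition~\ref{prop:transfer}. It satisfies
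(2).

The function \(u\) of Proposition~\ref{prop:rotational} has positive
derivative on both ends. Interpolate linearly between \(u\) and a function
with positive derivative that agrees with \(u\) near \(x_0\) and wherever
\(u\ge R\). This is an isotopy of \(\Gamma\), supported in \(\{\rho\le R\}\),
to an entire graph over \(\R^m\). The interior part of \(\Sigma_k\) is a small
displacement of \(\Gamma\) along \(\mathbf n\). By a cutoff in
\(\{R\le\rho\le R'\}\), where \(\mathbf n=\partial_x\), we first deform it to
coincide with \(\Gamma\) for \(\rho\le R\), and then apply the isotopy above.
Only principal orbits are involved, so these deformations lift to
\(\R\times M\). They carry \(\Sigma_k\) to a graph over all of \(M\), which is
isotopic to the equator \(\{x=0\}\). The isotopy extension theorem gives (1).

For (3), the quotient of \(\mathfrak{so}(k+1)\) by
\(\bigoplus_i\mathfrak{so}(d_i)\) is the sum of the modules \(\R^{d_i}\) and
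\(\R^{d_i}\otimes\R^{d_j}\), \(i<j\). They are irreducible and pairwise
inequivalent. A larger connected stabilizer would therefore contain
\(\SO(\R^{d_i}\oplus\R^{d_j})\) or \(\SO(\R e\oplus\R^{d_i})\). The orbits of
the first group project to straight segments with \(x\) constant, ending
where \(s_i\) or \(s_j\) vanishes. The second group fixes \(s_j\sech^2\xi\)
for \(j\ne i\). Along its orbits \(x\) can be varied through any fixed bounded
interval while \(y\) changes by \(O(n^{-1/2})\). If either case occurred for
infinitely many \(k\), then \(\Gamma\) would contain a line parallel to
\(\R^m\) or to the \(x\)-axis. This is impossible, since the slices
\(\Gamma\cap\{x=\text{const}\}\) are compact and \(x\ge x_0\) on \(\Gamma\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:cones}]
Fix \(m\) as in Theorem~\ref{main:spheres}, and let
\(k\ge\max\{k_m,8C_m,12\}\). For each decomposition \eqref{eq:partition}, the
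hypersurface \(\Sigma\) has \(S\le k^2/8\). Its cone minimizes area by
\eqref{eq:criterion}. By (1), \(\Sigma\) is diffeomorphic to \(\Sph^{k-1}\) and
bounds a ball on each side, so the cone is topologically trivial. By (3),
\(\Sigma\) is not an equator, so the cone is nonflat.

Property (3) also shows that the congruence class of the cone determines the
unordered list \(d_0,\dots,d_m\). For large \(k\) there are at least
\(c_mk^m\) such lists satisfying \eqref{eq:partition}, with \(c_m>0\).
Hence \(\mathcal N(k)\ge c_mk^m\) for all large \(k\). Since \(m\) can be
taken arbitrarily large, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cui} H.~Cui,
\emph{Lawlor's curvature criterion and topologically trivial area-minimizing
hypercones of Hsiang type}, arXiv:2610.31341.

\bibitem{EH} K.~Ecker and G.~Huisken,
\emph{A Bernstein result for minimal graphs of controlled growth},
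J. Differential Geom. \textbf{31} (1990), 397--400.

\bibitem{FK} D.~Ferus and H.~Karcher,
\emph{Non-rotational minimal spheres and minimizing cones},
Comment. Math. Helv. \textbf{60} (1985), 247--269.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, 1983.

\bibitem{Howard} R.~Howard,
\emph{Blaschke's rolling theorem for manifolds with boundary},
Manuscripta Math. \textbf{99} (1999), 471--483.

\bibitem{HsiangI} W.-Y. Hsiang,
\emph{Minimal cones and the spherical Bernstein problem, I},
Ann. of Math. (2) \textbf{118} (1983), 61--73.

\bibitem{HsiangII} W.-Y. Hsiang,
\emph{Minimal cones and the spherical Bernstein problem, II},
Invent. Math. \textbf{74} (1983), 351--369.

\bibitem{HS} W.-Y. Hsiang and I.~Sterling,
\emph{Minimal cones and the spherical Bernstein problem, III},
Invent. Math. \textbf{85} (1986), 223--247.

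\bibitem{IW} T.~Ilmanen and B.~White,
\emph{Sharp lower bounds on density for area-minimizing cones},
Camb. J. Math. \textbf{3} (2015), 1--18.

\bibitem{KZ} M.~A. Krasnosel'ski\u{\i} and P.~P. Zabre\u{\i}ko,
\emph{Geometrical Methods of Nonlinear Analysis}, Springer, 1984.

\bibitem{Lawlor} G.~R. Lawlor,
\emph{A sufficient criterion for a cone to be area-minimizing},
Mem. Amer. Math. Soc. \textbf{91} (1991), no.~446.

\bibitem{QWZ} Z.~Qin, T.~Wang and X.~Zhou,
\emph{Chern's spherical Bernstein problem in odd dimensions},
arXiv:2612.11652.

\bibitem{Simons} J.~Simons,
\emph{Minimal varieties in Riemannian manifolds},
Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem{Tomter} P.~Tomter,
\emph{The spherical Bernstein problem in even dimensions and related
problems}, Acta Math. \textbf{158} (1987), 189--212.

\bibitem{ZhangProducts} Y.~Zhang,
\emph{Minimal products via weighted spheres}, arXiv:2609.24886.

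\bibitem{Zhang} Y.~Zhang,
\emph{A generalized Lai--Wei construction and new families of
area-minimizing hypercones}, arXiv:2611.05149.

\end{thebibliography}
\end{document}
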